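\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\NN}{\mathfrak N}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ym}{\mathbf Y}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Entropy and invertibility for time changes of Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under integrability and absolute continuity assumptions, Coutin and Decreusefond characterized the left invertible time changes of the Poisson process by the equality of an entropy and an energy. We treat Poisson measures with an arbitrary $\sigma$-finite intensity of marks, each mark having its own predictable clock. If this intensity is finite, and in particular for the Poisson process, all the assumptions can be removed: the time change is always one-to-one and the equality always holds. If it is infinite, both properties can fail, and they need not be equivalent. We construct a time change of countably many independent Poisson processes which satisfies all the original assumptions, whose entropy equals its energy, and which has no left inverse. We then obtain a criterion valid for every intensity by requiring the equality at all stopping times.
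\end{abstract}

\medskip
\noindent Math Subject Classification: 60G55, 60G57
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adding an adapted drift to a Brownian motion may destroy information. In Tsirelson's example \cite{Tsi}, the original path cannot be recovered from the shifted one. Üstünel \cite{Ust09} discovered that a single number detects this loss: under the Girsanov condition, an adapted shift of finite energy is invertible exactly when the relative entropy of its law equals its energy. See also \cite{Las}.

Coutin and Decreusefond \cite{CD} carried this result to the Poisson space, where shifts are replaced by time changes. Let $N$ be a unit Poisson process with law $\pi$, let $\dot y$ be a positive predictable process with primitive $y$, and let $\Ym$ move each atom $r$ of $N$ to $y(N,r)$. Their main theorem \cite[Theorem 3.9]{CD} asserts that $\Ym$ is left invertible if and only if
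\begin{equation}\label{eq:intro}
H(\Ym^\#\pi\,|\,\pi)=\E_\pi\int_0^\infty\bigl(\dot y-1-\log\dot y\bigr)\dif r .
\end{equation}
The right-hand side is written there in terms of the inverse clock $y^*$; the two forms agree by \cite[Lemma 2.10]{CD}. There are four assumptions: $\int(1-\sqrt{\dot y})^2\dif r$ is finite under the law with intensity $\dot y$, the Girsanov exponential $\Lambda$ has mean one, the energy is finite, and $\Ym^\#\pi\ll\pi$.

Our aim is to find the exact range of validity of this statement. We let the atoms carry marks in a $\sigma$-finite measure space $(E,\rho)$, and we move an atom $(r,x)$ to $(y(N,r,x),x)$. The setting of \cite{CD} is that of a single mark. Multivariate Hawkes processes correspond to a finite set $E$, and infinite networks to a countable one.

If $\rho$ is finite, none of the four assumptions is needed. The map $\Ym$ is \emph{always} one-to-one and \eqref{eq:intro} \emph{always} holds in $[0,\infty]$ (Theorem~\ref{thm:finite}). Thus, in the setting of \cite{CD}, both sides of the equivalence are true. The reason is that two distinct configurations have a first point of disagreement. This triangular structure underlies the simulation method of \cite[Algorithm 7.4.III]{DVJ}, and it is used in \cite[Theorem 5.5]{CD} to prove pathwise uniqueness. Its consequence for \eqref{eq:intro} is not drawn there.

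The question therefore has substance only when $\rho$ is infinite. For every such $\rho$, there are time changes arbitrarily close to the identity which lose information (Theorem~\ref{thm:tsi}), and one expects \eqref{eq:intro} to detect them. This is false. For countably many independent Poisson processes, we construct in Theorem~\ref{thm:fail} a time change which satisfies the four assumptions and \eqref{eq:intro}, but is not left invertible. By Üstünel's theorem, this cannot happen for adapted shifts on the Wiener space.

What remains true is a local statement. Let $y_\sigma$ follow $y$ up to a stopping time $\sigma$ and run at unit speed afterwards. We assume only that the energy is finite almost surely. Theorem~\ref{thm:local} then shows, for every $\rho$, that
\[
\eqref{eq:intro}\text{ holds for every }y_\sigma
\quad\Longleftrightarrow\quad
\text{every }\Ym_\sigma\text{ is left invertible}.
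\]
If $\E_\pi\Lambda=1$, both properties are equivalent to the left invertibility of $\Ym$ alone, and this last assumption cannot be omitted. That invertibility survives stopping has a Wiener counterpart in \cite{Ust10}. The main point here is to recover invertibility from the entropies. The clocks of different marks are not synchronized, so $\Ym(N)$ has no natural filtration in which martingales could be compared, as is done in \cite{CD,Ust09}. We use instead a locality property of the conditional law of $N$ given $\Ym(N)$.

Section~\ref{sec:time} sets up the time changes and proves this locality property. Section~\ref{sec:inv} contains the four theorems above. In Section~\ref{sec:var}, we show that the supremum in the variational formula of \cite{CD} is attained. Section~\ref{sec:hawkes} restates the criterion in terms of strong solutions of generalized Hawkes equations.

\section{Time changes and changes of probability}\label{sec:time}

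\subsection{Preliminaries}

Let $E$ be a standard Borel space with a non-zero $\sigma$-finite measure $\rho$. Fix sets $E_n\uparrow E$ of finite measure, with $E_n=E$ if $\rho$ is finite, and put $K_n=(0,n]\times E_n$. Let $\NN$ be the standard Borel space of simple point measures on $(0,\infty)\times E$ which are finite on every $K_n$. We write $N$ for the identity map of $\NN$, $\epsilon_p$ for the Dirac mass at $p$, and $\pi$ for the Poisson law with intensity $\dif r\,\rho(\mathrm dx)$. The compensated measure is $\tilde N$. Unless otherwise stated, ``a.s.'' refers to $\pi$.

Let $N^s$ be the restriction of $N$ to $(0,s]\times E$, and $\cN_s=\bigcap_{t>s}\sigma(N^t)$. As in \cite{CD}, the filtration is not completed. The value of a predictable function at $(\omega,r,x)$, $r>0$, thus depends on $\omega$ only through its atoms strictly before time $r$. By the compensation formula, a predictable set is $\pi\otimes\mathrm dr\otimes\rho$-null if and only if a.s.\ it contains no atom of $N$.

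For a predictable $\dot y:\NN\times(0,\infty)\times E\to(0,\infty)$, set
\begin{gather*}
y(\omega,t,x)=\int_0^t\dot y(\omega,r,x)\dif r,\qquad
\Ym(\omega)=\sum_{(r,x)\in\omega}\epsilon_{(y(\omega,r,x),\,x)},\qquad Y=\Ym(N),\\
h(t)=\int_0^t\!\!\int_E\bigl(1-\sqrt{\dot y}\bigr)^2\dif\rho\dif r,\qquad
j(t)=\int_0^t\!\!\int_E\bigl(\dot y-1-\log\dot y\bigr)\dif\rho\dif r .
\end{gather*}
We have $h\le j$, because $\log\sqrt v\le\sqrt v-1$.

\begin{definition}
We call $y$ a \emph{time change} if, a.s., $h(t)<\infty$ for all $t$ and $Y\in\NN$. Its \emph{energy} is $J(y)=\E_\pi[j(\infty)]$. For a stopping time $\sigma\le\infty$, the \emph{stopped} time change $y_\sigma$ has speed $\dot y$ on $(0,\sigma]$ and speed $1$ afterwards. The associated objects are denoted by $\Ym_\sigma$ and $Y_\sigma$.
\end{definition}

For a single mark, the two conditions say that $y(t)<\infty$ and $y(\infty)=\infty$. We thus recover exactly the class $\mathcal P^{++}$ of \cite{CD}. We shall see that the condition $Y\in\NN$ is automatic on $\{h(\infty)<\infty\}$, so that $y_\sigma$ is indeed a time change.

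\begin{definition}
Following \cite{CD}, $\Ym$ is \emph{left invertible} if $\Ym^\#\pi\ll\pi$ and there is a measurable map $\mathbb Z$ such that $\mathbb Z\circ\Ym=\Id$ a.s.
\end{definition}

By the Lusin--Souslin theorem \cite[Corollary 15.2]{Kec}, such a map $\mathbb Z$ exists if and only if $\Ym$ is one-to-one on a Borel set of full measure.

We use the following standard facts \cite[Chapters II and III]{JS}. Let $M$ be the stochastic exponential of $\int(\sqrt{\dot y}-1)\dif\tilde N$. This integral is a locally square integrable martingale with bracket $h$. The process
\[
\Lambda(t)=M(t)^2e^{-h(t)}
\]
is the stochastic exponential of $\int(\dot y-1)\dif\tilde N$. It is a positive local martingale, which is multiplied by $\dot y(r,x)$ at each atom $(r,x)$. If $\rho$ is finite, it is given pathwise by
\begin{equation}\label{eq:Lambda}
\log\Lambda(t)=\sum_{(r,x)\in N^t}\log\dot y(r,x)-\int_0^t\!\!\int_E(\dot y-1)\dif\rho\dif r .
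\end{equation}
Its limit, denoted by $\Lambda$, is a.s.\ positive on $\{h(\infty)<\infty\}$ and zero elsewhere.

We say that $y$ is \emph{regular} if $h(\infty)<\infty$ a.s.\ and $\E_\pi\Lambda=1$. In this case, $\pi_y=\Lambda\,\pi$ is equivalent to $\pi$, and $N$ has $\pi_y$-compensator $\dot y\dif r\,\rho(\mathrm dx)$. If $h(\infty)$ is bounded, then $y$ is regular, by Doob's inequality applied to $M$. If $y$ is regular, so is $y_\sigma$, and $\pi_{y_\sigma}=\Lambda(\sigma)\,\pi$ agrees with $\pi_y$ on $\cN_\sigma$.

\subsection{Quasi-invariance}

We need a conditional form of Meyer's time change theorem \cite{Mey}. The region reached by the clocks at time $s$ is
\[
D_s=\{(t,x):\ t\le y(N,s,x)\}.
\]

\begin{theorem}\label{thm:qi}
Let $y$ be regular and let $\sigma$ be a stopping time. Under $\pi_y$ and given $\cN_\sigma$, the configuration $Y$ is the sum of the image of $N^\sigma$ and of a Poisson measure with intensity $\dif t\,\rho(\mathrm dx)$ on the complement of $D_\sigma$. In particular:
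\begin{enumerate}[label=(\alph*)]
\item $\Ym^\#\pi_y=\pi$, and $\Ym^\#\pi$ is equivalent to $\pi$;
\item an $\cN_\sigma$-measurable random variable is a.s.\ a measurable function of $Y$ if and only if it is a.s.\ a measurable function of $Y_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $h(\infty)<\infty$, the clock $y(\cdot,x)$ is finite and unbounded for $\rho$-almost every $x$. In particular, $y$ is a.s.\ finite at the atoms of $N$. Let $f\ge0$ be measurable and vanish outside some $K_n$, and put
\[
R(t)=\exp\Bigl(-\sum_{(r,x)\in N^t}f\bigl(y(r,x),x\bigr)-\int_E\int_{y(t,x)}^\infty\bigl(1-e^{-f(s,x)}\bigr)\dif s\,\rho(\mathrm dx)\Bigr).
\]
By the substitution $s=y(r,x)$, the ratio $R/R(0)$ is the stochastic exponential of the $\pi_y$-compensated integral of $e^{-f(y(r,x),x)}-1$. Hence $R$ is a bounded $\pi_y$-martingale. Its limit is $\exp(-\int f\dif Y)$, so optional stopping gives the conditional law. Taking $\sigma=0$ gives (a).

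The variable $R(\sigma)$ is the same for $y$ and $y_\sigma$. So, for $U$ measurable with respect to $\cN_\sigma$, the law of $(U,Y)$ under $\pi_y$ is the law of $(U,Y_\sigma)$ under $\pi_{y_\sigma}$. Both measures are equivalent to $\pi$, and (b) follows.
\end{proof}

This proof does not use the condition $Y\in\NN$. Apply it to $y$ stopped when $h$ reaches $n$, and let $n\to\infty$. We find that $Y\in\NN$ a.s.\ on $\{h(\infty)<\infty\}$, and that
\begin{equation}\label{eq:ac}
h(\infty)<\infty\ \text{ a.s.}\quad\Longrightarrow\quad\Ym^\#\pi\ll\pi .
\end{equation}

\begin{lemma}\label{lem:energy}
If $h(\infty)<\infty$ a.s., then $\E_\pi[-\log\Lambda]=J(y)$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
Suppose that $J(y)<\infty$. Then $-\log\Lambda=j(\infty)-\int\log\dot y\dif\tilde N$. The integral has mean zero, because $|\log v|\wedge|\log v|^2\le C(v-1-\log v)$.

It remains to prove $\E_\pi[-\log\Lambda]\ge J(y)$ in general. Since $\Lambda(\cdot)$ is a supermartingale, Jensen's inequality shows that stopping decreases the left-hand side. By monotone convergence, we may therefore assume that $h(\infty)$ is bounded. Let $S=K_n\cap\{1/n\le\dot y\le n\}$ and
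\[
W=-\int_S\log\dot y\dif N+\int_S(\dot y-1)\dif\rho\dif r .
\]
Under $\pi_y$, the variable $e^W$ is the terminal value of a stochastic exponential, so $\E_{\pi_y}e^W\le1$. The entropy inequality gives
\[
\E_\pi[-\log\Lambda]=H(\pi\,|\,\pi_y)\ge\E_\pi W=\E_\pi\int_S(\dot y-1-\log\dot y)\dif\rho\dif r .
\]
Let $n\to\infty$.
\end{proof}

The next lemma is an instance of the sufficiency theorem of Kullback and Leibler \cite{KL}.

\begin{lemma}\label{lem:ineq}
Every time change satisfies $H(\Ym^\#\pi\,|\,\pi)\le J(y)$. If $y$ is regular, the density $L$ of $\Ym^\#\pi$ with respect to $\pi$ satisfies
\begin{equation}\label{eq:density}
L(Y)=\E_{\pi_y}[1/\Lambda\,|\,Y].
\end{equation}
If moreover $J(y)<\infty$, then $H(\Ym^\#\pi\,|\,\pi)=J(y)$ if and only if $\Lambda$ is a.s.\ a function of $Y$.
\end{lemma}

\begin{proof}
Let $y$ be regular. Formula \eqref{eq:density} follows from $\Ym^\#\pi_y=\pi$ and $\pi=\Lambda^{-1}\pi_y$. With $\varphi(u)=u\log u$, the entropy is $\E_{\pi_y}\varphi(L(Y))$, while $J(y)=\E_{\pi_y}\varphi(1/\Lambda)$ by Lemma~\ref{lem:energy}. We conclude by the conditional Jensen inequality and the strict convexity of $\varphi$.

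For a general $y$ with $J(y)<\infty$, stop when $h$ reaches $n$. The laws of the stopped outputs converge to $\Ym^\#\pi$ in total variation, and the entropy is lower semicontinuous.
\end{proof}

\subsection{Locality of the conditional law}

Let $y$ be regular. Draw $N$ according to $\pi_y$, and then a conditionally independent copy $N'$ of $N$ given $Y$. The chance that $N'$ reproduces the past of $N$ does not depend on the future of $N$.

\begin{lemma}\label{lem:local}
For every $s>0$, the variable $\kappa_s=\mathbf P\bigl((N')^s=N^s\,|\,N\bigr)$ is a.s.\ a function of $N^s$.
\end{lemma}

\begin{proof}
Let $Q_\eta$ be the law of $N^s$ given $Y=\eta$, so that $\kappa_s=Q_Y(\{N^s\})$. Write $\mathrm dp=\mathrm dt\,\rho(\mathrm dx)$. For a measurable $F\ge0$, we compute
\[
\E_{\pi_y}\sum_{p\in Y}\one_{\{p\notin D_s\}}F(N^s,Y-\epsilon_p,p)
\]
in two ways. The Mecke formula \cite[Theorem 4.1]{LP} for the Poisson measure $Y$ gives
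\[
\iiint\one_{\{p\notin D_s(\omega)\}}F(\omega,\eta,p)\,Q_{\eta+\epsilon_p}(\mathrm d\omega)\,\pi(\mathrm d\eta)\dif p .
\]
By Theorem~\ref{thm:qi}, we may also condition on $N^s$ and apply the Mecke formula outside $D_s$. This gives the same integral with $Q_\eta$ in place of $Q_{\eta+\epsilon_p}$. Hence, for almost every $(\eta,p)$, these two measures agree on $\{\omega:p\notin D_s(\omega)\}$. In particular, a.s.,
\[
Q_{Y+\epsilon_p}(\{N^s\})=Q_Y(\{N^s\})\quad\text{for almost every }p\notin D_s .
\]
Given $N^s$, the variable $\kappa_s$ is thus a bounded functional of a Poisson measure on the complement of $D_s$, and it is unchanged by the addition of an atom. The Poincaré inequality \cite[Theorem 18.7]{LP} bounds its conditional variance by the integrated square of these changes. This variance is therefore zero.
\end{proof}

\section{Invertibility}\label{sec:inv}

\subsection{Finite intensity}

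\begin{theorem}\label{thm:finite}
Assume that $\rho(E)<\infty$. For every time change $y$:
\begin{enumerate}[label=(\alph*)]
\item $\Ym$ is one-to-one on the set of full measure $\{\omega:\Ym(\omega)\in\NN\}$;
\item $H(\Ym^\#\pi\,|\,\pi)=J(y)$ in $[0,\infty]$;
\item $\Ym^\#\pi\ll\pi$, so that $\Ym$ is left invertible, if and only if $h(\infty)<\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that, for every stopping time $\sigma$,
\begin{equation}\label{eq:first}
\Ym(\omega)=\Ym_\sigma(\omega')\in\NN\quad\Longrightarrow\quad\omega\text{ and }\omega'\text{ agree up to time }\sigma(\omega')\text{ included}.
\end{equation}
Otherwise, since configurations are finite on bounded time intervals, there is a first time $r\le\sigma(\omega')$ at which they differ. Let $(r,x)$ belong to exactly one of them. By predictability, $y(\omega,r,x)=y_\sigma(\omega',r,x)$; call this finite number $t$. The clocks are strictly increasing as long as they are finite. So $(t,x)$ belongs to exactly one of $\Ym(\omega)$ and $\Ym_\sigma(\omega')$, a contradiction. The case $\sigma=\infty$ is (a).

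Assume now that $\Ym^\#\pi\ll\pi$. Let $\sigma_n=n\wedge\inf\{t:h(t)\ge n\}$, which tends to infinity a.s. The time change $y_{\sigma_n}$ is regular, and (a) applies to it. By \eqref{eq:density}, the density $L_n$ of $\Ym_{\sigma_n}^\#\pi$ satisfies $L_n(Y_{\sigma_n})=1/\Lambda(\sigma_n)$ on a Borel set $\Omega_0$ of full measure. We may suppose that $h$ is finite on $\Omega_0$.

The set $\Ym_{\sigma_n}(\Omega_0)$ has full $\pi$-measure by Theorem~\ref{thm:qi}(a). Hence, for almost every $\omega$, there is $\omega'\in\Omega_0$ with $\Ym(\omega)=\Ym_{\sigma_n}(\omega')$. By \eqref{eq:first} and \eqref{eq:Lambda}, both $\sigma_n$ and $\Lambda(\sigma_n)$ take the same values at $\omega$ and $\omega'$. Therefore
\begin{equation}\label{eq:Ln}
L_n(Y)=1/\Lambda(\sigma_n)\quad\text{a.s.}
\end{equation}
The entropy inequality and Lemma~\ref{lem:energy} give
\[
H(\Ym^\#\pi\,|\,\pi)\ge\E_\pi\log L_n(Y)=J(y_{\sigma_n})\uparrow J(y).
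\]
If $\Ym^\#\pi$ is not absolutely continuous, the entropy is infinite and the same bound holds. With Lemma~\ref{lem:ineq}, this proves (b).

One half of (c) is \eqref{eq:ac}. Conversely, suppose that $\Ym^\#\pi\ll\pi$. Since $\pi(L_n>c)\le1/c$, the sequence $L_n(Y)$ is tight. By \eqref{eq:Ln}, it tends to infinity on $\{h(\infty)=\infty\}$. This event is therefore null.
\end{proof}

\subsection{The local entropic criterion}

We turn to an arbitrary $\rho$. By Lemma~\ref{lem:ineq}, the entropy identity only says that $Y$ determines the number $\Lambda$. If the identity holds at all stopping times, then $Y$ determines every $\Lambda(\sigma)$. A stopping time can depend on any event of the past, so the past is revealed whenever $\Lambda(\cdot)$ moves later on. Lemma~\ref{lem:local} shows that it is enough for $\Lambda(\cdot)$ to have a chance of moving. Once it has no such chance, the clocks run at unit speed and nothing more can be lost.

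\begin{theorem}[Local entropic criterion]\label{thm:local}
Let $\rho$ be $\sigma$-finite and let $y$ be a time change with $j(\infty)<\infty$ a.s. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $H(\Ym_\sigma^\#\pi\,|\,\pi)=J(y_\sigma)$ for every stopping time $\sigma\le\infty$;
\item $\Ym_\sigma$ is left invertible for every stopping time $\sigma\le\infty$.
\end{enumerate}
If $\E_\pi\Lambda=1$, they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=3]
\item $\Ym$ is left invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties (i) and (ii) pass from $y$ to its stopped versions. To prove their equivalence, it is thus enough to establish each conclusion for $\sigma=\infty$. We have $\Ym^\#\pi\ll\pi$ by \eqref{eq:ac}. Put
\[
\sigma_n=\inf\{t:j(t)\ge n\},\qquad A_n=\{\sigma_n=\infty\}.
\]
The sets $A_n$ increase to a set of full measure, and $\Ym=\Ym_{\sigma_n}$ on $A_n$.

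\medskip
\noindent(i)$\Longrightarrow$(ii). A map which is one-to-one on each set of an increasing sequence is one-to-one on their union. It suffices therefore to treat $y_{\sigma_n}$, and we may assume that $j(\infty)$ is bounded. All the $y_\sigma$ are then regular and of finite energy. By Lemma~\ref{lem:ineq}, $\Lambda(\sigma)$ is a function of $Y_\sigma$. By Theorem~\ref{thm:qi}(b), it is a function of $Y$.

Let $0<s<t$ and $A\in\sigma(N^s)$. For the stopping time $\sigma$ equal to $t$ on $A$ and to $s$ elsewhere,
\[
\Lambda(\sigma)-\Lambda(s)=\one_A\bigl(\Lambda(t)-\Lambda(s)\bigr).
\]
Let $C_s$ be the event that $\Lambda(\cdot)$ is not constant on $[s,\infty)$. Taking the union over rational $t$, we see that $A\cap C_s$ belongs to $\sigma(Y)$ up to a null set. Let $N'$ be as in Lemma~\ref{lem:local}, and let $A$ run through a countable algebra generating $\sigma(N^s)$. We find that $(N')^s=N^s$ a.s.\ on $\{N\in C_s\}$. In other words, $\kappa_s=1$ a.s.\ on $C_s$. Since $\kappa_s$ is a function of $N^s$, it follows that
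\begin{equation}\label{eq:kappa}
\kappa_s=1\quad\text{a.s.\ on }\ B_s=\{\pi_y(C_s\,|\,N^s)>0\}.
\end{equation}

Outside $B_s$, a.s.\ no atom after time $s$ lies in $\{\dot y\ne1\}$. By the compensation formula, $\dot y=1$ almost everywhere on $B_s^c\times(s,\infty)\times E$. A second use of that formula gives, a.s.\ on $B_s^c$,
\begin{equation}\label{eq:unit}
y(N,r,x)=y(N,s,x)+r-s\quad\text{for all atoms }(r,x)\text{ of }N\text{ with }r>s .
\end{equation}

Discard a null set so that these statements hold for all rational $s$, for both $N$ and $N'$. Suppose that $N\ne N'$ and let $\zeta=\inf\{s:N^s\ne(N')^s\}$. The clocks of $N$ and $N'$ agree on $[0,\zeta]$ by predictability. For rational $s>\zeta$, neither configuration belongs to $B_s$, by \eqref{eq:kappa} and symmetry. Let $s\downarrow\zeta$ in \eqref{eq:unit}. Then $Y$ is the image of both $N$ and $N'$ under the single map
\[
(r,x)\longmapsto\bigl(y(N,r\wedge\zeta,x)+(r-\zeta)^+,\ x\bigr).
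\]
This map is one-to-one where it is finite, which contradicts $N\ne N'$. Thus $N=N'$ a.s., so the conditional law of $N$ given $Y$ is a Dirac mass.

\medskip
\noindent(ii)$\Longrightarrow$(i). Let $\mathbb Z_n$ be a left inverse of $\Ym_{\sigma_n}$. Let $L_n$ and $L$ be the densities of $\Ym_{\sigma_n}^\#\pi$ and $\Ym^\#\pi$. By \eqref{eq:density}, $L_n(Y_{\sigma_n})=1/\Lambda(\sigma_n)$. Moreover,
\[
L\,\pi=\Ym^\#\pi\ \ge\ \Ym_{\sigma_n}^\#(\one_{A_n}\pi)=(\one_{A_n}\circ\mathbb Z_n)\,L_n\,\pi .
\]
We may evaluate this inequality between densities at $Y$, since $\Ym^\#\pi\ll\pi$. It gives $L(Y)\ge1/\Lambda$ a.s.\ on $A_n$, hence a.s. By Lemma~\ref{lem:energy},
\[
H(\Ym^\#\pi\,|\,\pi)=\E_\pi\log L(Y)\ge J(y).
\]
Lemma~\ref{lem:ineq} gives the reverse inequality.

\medskip
\noindent(iii)$\Longrightarrow$(ii), when $\E_\pi\Lambda=1$. The pair $(\sigma,N^\sigma)$ is a function of $Y$, hence of $Y_\sigma$ by Theorem~\ref{thm:qi}(b). This pair determines all the clocks $y_\sigma(\cdot,x)$. Inverting them recovers $N$ from $Y_\sigma$. Finally, (iii) is the case $\sigma=\infty$ of (ii).
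\end{proof}

\subsection{Loss of information for infinite intensities}

The next result shows that the finiteness of $\rho$ in Theorem~\ref{thm:finite} is necessary, and that $\E_\pi\Lambda=1$ cannot be dropped from the last part of Theorem~\ref{thm:local}. Its first half adapts Tsirelson's equation on the group with two elements; see \cite{Tsi,YY}.

\begin{theorem}\label{thm:tsi}
Assume that $\rho(E)=\infty$ and let $0<\varepsilon\le1/4$.
\begin{enumerate}[label=(\alph*)]
\item There is a time change with $|\dot y-1|\le\varepsilon$ and $j(\infty)\le\varepsilon$ such that $\Ym$ is not left invertible and $H(\Ym^\#\pi\,|\,\pi)<J(y)$.
\item There is a time change of finite energy for which (iii) of Theorem~\ref{thm:local} holds, while (i) and (ii) fail.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $k\ge1$, let $I_k=(2^{-k},2^{1-k})$. Choose a set $F_k$ among the $E_n$ with $m_k=\rho(F_k)\ge2^{k+1}$, and numbers $u_k>0$ with $\sum_km_ku_k\le\varepsilon$. The map
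\[
\psi_k(t)=t+u_k\operatorname{dist}(t,I_k^c)
\]
is an increasing bijection of $I_k$ without fixed point. The orbit of the midpoint cuts $I_k$ into intervals. Labelling them alternately by $0$ and $1$, we get a function $\beta_k$ with $\beta_k\circ\psi_k=\beta_k+1$. Here and below, bits are added modulo $2$.

Let $e_k(\omega)$ be the value of $\beta_k$ at the time of the first atom of $\omega$ in $I_k\times F_k$, and $e_k(\omega)=0$ if there is none. The latter event has probability at most $e^{-2}$. Outside this event, moving the atoms by $\psi_k$ flips $e_k$. This move changes their law by at most $m_ku_k$ in total variation. Hence
\begin{equation}\label{eq:fair}
\bigl|\E_\pi(-1)^{e_k}\bigr|\le e^{-2}+m_ku_k\le1/2 .
\end{equation}

Put $b_k=e_l(N)$, where $l\ge k$ is the least index with $N(I_l\times F_l)>0$, and $b_k=0$ if there is no such index. Define $\dot y=\psi_k'$ on $I_k\times F_k$ when $b_{k+1}=1$, and $\dot y=1$ in all other cases. This function is predictable, and $j(\infty)\le\sum_km_ku_k^2\le\varepsilon$. Whether or not $I_k\times F_k$ contains an atom,
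\begin{equation}\label{eq:bits}
b_k=b_{k+1}+e_k(Y).
\end{equation}

All clocks show the time $2^{-n}$ at time $2^{-n}$. By Theorem~\ref{thm:qi}, under $\pi_y$, the part $Y^{(n)}$ of $Y$ after that time is Poisson and independent of $b_{n+1}$. From \eqref{eq:bits} and \eqref{eq:fair},
\[
\bigl|\E_{\pi_y}[(-1)^{b_1}\,|\,Y^{(n)}]\bigr|
=\bigl|\E_{\pi_y}(-1)^{b_{n+1}}\bigr|
=\bigl|\E_{\pi_y}(-1)^{b_{n+2}}\bigr|\,\bigl|\E_\pi(-1)^{e_{n+1}}\bigr|\le1/2 .
\]
Letting $n\to\infty$, we see that $b_1$ is not a function of $Y$. By Theorem~\ref{thm:local}, the entropy of some $y_\sigma$ is smaller than its energy. This $y_\sigma$ is regular, so by the same theorem it is not left invertible either.

(b) We keep the above $y$ up to time $1$, and then make it disclose $b_1$. Let the marks of $F_1$ share one clock $y$. While $1\le y<2$, say that the parity is wrong if the number of atoms met on $F_1$ since time $1$ differs from $b_1$ modulo $2$. Use the speed $2-y$ when the parity is wrong, and the speed $1$ in all other cases.

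As a function of $s=y\in[1,2)$, the parity turns wrong at rate $m_1$ and right at rate $m_1/(2-s)$. The probability $p(s)$ that it is wrong satisfies
\[
p'(s)\le m_1-m_1\,p(s)/(2-s).
\]
Since $m_1\ge2$, comparison gives $p(s)\le2(2-s)$. The expected time needed to go from $y=1$ to $y=2$ is therefore at most $3$. The added energy is at most
\[
m_1\int_1^2\frac{p(s)}{2-s}\,\log\frac1{2-s}\dif s<\infty .
\]
The clock cannot reach $2$ at speed $2-y$, so the parity is right when it gets there. Hence $b_1$ is the parity of $Y((1,2)\times F_1)$. By \eqref{eq:bits}, $Y$ determines all the $b_k$, then all the clocks, and then $N$. So $\Ym$ is left invertible, whereas its version stopped at time $1$ is not.
\end{proof}

\subsection{Failure of the terminal criterion}

It remains to decide whether the single identity at $\sigma=\infty$ is enough, as it is in \cite{CD} and \cite{Ust09}.

\begin{theorem}\label{thm:fail}
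Let $\rho$ be the counting measure on $E=\mathbf N$. There is a regular time change $y$ such that
\[
H(\Ym^\#\pi\,|\,\pi)=J(y)<\infty
\]
and $\Ym$ is not left invertible.
\end{theorem}

Here is the idea. A prescribed joint law for the atoms of $Y$ in two regions can be produced by visiting the regions in either order. The density $\Lambda$ does not depend on the order, but the delays of the clocks do. These delays can in turn decide the order of two later visits. A bit can thus be passed from clock to clock without leaving a trace in $\Lambda$. Delays are small near time $0$, so the bit must also be amplified on its way.

\begin{proof}
\emph{Step 1: cells and pairs.} The \emph{lag} of a clock at time $r$ is $r-y(r)$. A \emph{cell} is a region $(s,s+\delta]\times B$ for the output $Y$, where $B$ is a set of $m$ marks whose clocks reach $s$ at the same stopping time. Its \emph{content} is the set of times of the atoms of $Y$ in it. We write $\E_0$ for the expectation when contents are independent and Poisson, with rate $m$ for a cell with $m$ marks.

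Let $q$ be a probability density for the content, bounded above and away from zero, and known when the cell is reached. The corresponding point process has intensity $mw$, where
\[
w(t)=\frac{g(t,\alpha_{t-}+\epsilon_t)}{g(t,\alpha_{t-})}.
\]
Here $\alpha_{t-}$ is the content before $t$, and $g(t,\alpha)$ is the mean of $q$ when $\alpha$ is completed by Poisson atoms on $(t,s+\delta]$. The likelihood formula reads
\[
\log q(\alpha)=\sum_{t\in\alpha}\log w(t)-m\int_s^{s+\delta}(w-1)\dif t .
\]
To \emph{fill the cell with $q$} is to run its clocks at the common speed $1/w(y)$ until they leave it. This is defined atom by atom and is predictable. The content then has intensity $mw$, hence conditional density $q$. By \eqref{eq:Lambda}, the crossing multiplies $\Lambda(\cdot)$ by $1/q(\alpha)$. It increases the lag by $\lambda_q(\alpha)=\int(w-1)\dif t$, and
\begin{equation}\label{eq:lag}
\lambda_q(\emptyset)=-\frac{\log q(\emptyset)}m,\qquad
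\E_0[q\lambda_q]=\frac{\E_0[q\,|\alpha|]}m-\delta,\qquad
|\lambda_q|\le\delta\Bigl(\frac{\sup q}{\inf q}-1\Bigr),
\end{equation}
where $|\alpha|$ is the number of atoms.

A \emph{pair} consists of two cells on disjoint sets of marks: a \emph{slot}, with content $\alpha$, and a \emph{box}, with content $\xi$. It comes with the density
\[
q(\alpha,\xi)=1+a(\alpha)\chi(\xi),\qquad
\chi(\xi)=\begin{cases}1/2&\text{if }\xi\ne\emptyset,\\-(e^{m\delta}-1)/2&\text{if }\xi=\emptyset,\end{cases}
\]
where $m$ and $\delta$ refer to the box, and $a$ is a function with $\E_0a=0$. Since $\E_0\chi=0$, both marginals are Poisson. Note that $\E_0|\chi|\le m\delta$.

One cell of a pair will always be left before the other is reached. To \emph{run} the pair, cross the first cell at unit speed, then fill the second with its conditional density. In either order, $(\alpha,\xi)$ has conditional density $q$, and $\Lambda(\cdot)$ is multiplied by $1/q(\alpha,\xi)$.

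\medskip
\noindent\emph{Step 2: one stage.} Fix $k_0$ large. For $k\ge k_0$, put $\theta=2^{-k}$ and $\delta=\theta^{12}$. All asymptotics refer to $k\to\infty$, with absolute constants. Stage $k$ takes place during $(\theta,2\theta]$, so it follows stage $k+1$.

Stage $k$ owns $\theta^{-4}$ ordered sets of $\theta^{-6}$ marks, called \emph{carriers}. Their union $G$ has $\theta^{-10}$ marks. To each carrier is attached a set of $\theta^{-9}$ marks, its \emph{reader}. All these sets, over all stages, are disjoint. The marks of one set share a clock, and every speed which is not specified is $1$.

The input of the stage is either the failure symbol $\dagger$, or a couple $(i,b)$. In the first case, nothing is done and the result is $\dagger$. In the second, $i$ is a carrier of stage $k+1$, $b$ is a bit, and $i$ has lag $b\,\ell_{k+1}$. The deterministic numbers $\ell_k\sim\theta^9/2$ are defined in \eqref{eq:ell}. We write $\ell=\ell_{k+1}$, which is of order $\theta^9$.

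\smallskip
\emph{Copying the bit.} For $1\le l\le\theta^{-7}$, let $t_l=\theta+2l\ell=\theta+O(\theta^2)$. The $l$-th pair has
\[
\text{slot }\ (t_l-\ell/2,\ t_l-\ell/2+\delta]\times i,\qquad
\text{box }\ (t_l,\ t_l+\delta]\times G .
\]
Put $c=(e^{\theta^2}-1)/2$ and $\gamma=1/(1-c)$. Cut the slot into two intervals whose lengths are in the ratio $\gamma:1$. Set $a=1$ if $\alpha$ is a single atom in the first interval, $a=-\gamma$ if it is a single atom in the second, and $a=0$ otherwise. Then $\E_0a=0$, $\E_0|a|=O(\theta^6)$ and $1/3\le q\le3/2$.

Let $\lambda_l=\lambda_{q(\cdot,\xi_l)}(\alpha_l)$. This function of the two contents is the lag which the slot produces when it comes second. Run the pairs one after the other, and stop after the first one for which
\[
a(\alpha_l)\ne0\qquad\text{or}\qquad|\lambda_1+\dots+\lambda_l|>\ell/4 .
\]
Before this last pair, $G$ has lag $0$. If $b=0$, each slot is crossed at unit speed before its box is reached. If $b=1$, each box is crossed first. The slot is then reached between times $t_l+\ell/4$ and $t_l+3\ell/4$, and it is left before $t_l+\ell$.

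The stage fails unless the last pair has $a\ne0$ and an empty box. In that case, set $e=1$ if $a=1$, and $e=0$ if $a=-\gamma$. Note that $q(\alpha,\emptyset)$ is respectively $1-c$ and $1/(1-c)$. Put
\[
d=-\theta^{10}\log(1-c)\sim\delta/2 .
\]
By \eqref{eq:lag}, if $b=0$ the lag of $G$ is now $d$ or $-d$, according as $e=1$ or $e=0$. If $b=1$, it is $0$.

When $e=0$, we also fill the cell $(5\theta/4,5\theta/4+\delta]\times G$ with the density $1+\chi$. The stage fails unless this cell is empty, in which case the lag increases by $d$. In all four cases, $G$ ends with lag $b'd$, where
\begin{equation}\label{eq:flip}
b'=b+e\pmod 2 .
\end{equation}

\smallskip
\emph{Amplifying the lag.} Let $t_*=3\theta/2$. Simultaneously for all carriers of stage $k$, run a pair with
\begin{align*}
&\text{slot }\ (t_*,\ t_*+\delta/10]\times\text{reader},\\
&\text{box }\ (t_*-d/2,\ t_*-d/2+\delta/10]\times\text{carrier}.
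\end{align*}
Take $a=-1$ if the slot is empty, and $a=A$ otherwise, where $A=1/(e^{\theta^3/10}-1)$. Then $\E_0a=0$, $\E_0|a|\le2$ and $1/2\le q=O(\theta^{-3})$. The box comes first if $b'=0$, and second if $b'=1$. By \eqref{eq:lag}, all crossings end before time $t_*+O(\theta^9)<2\theta$.

The stage fails unless all these boxes are empty and some slot is not. In that case, let $i'$ be the first carrier whose slot is not empty. Its lag is $b'\ell_k$, where
\begin{equation}\label{eq:ell}
\ell_k=d-\theta^6\log\Bigl(1-\frac A2\bigl(e^{\theta^6/10}-1\bigr)\Bigr)\sim\frac{\theta^9}2 .
\end{equation}
The result of the stage is $\Phi_k(i,b)=(i',b')$. After a failure, no further cell is used and $\Phi_k(i,b)=\dagger$. The random map $\Phi_k$ depends only on the atoms of $N$ during $(\theta,2\theta]$, so these maps are independent.

\medskip
\noindent\emph{Step 3: properties of a stage.} Let $i_k$ be the first carrier whose reader has an atom of $N$ during $(t_*,t_*+\delta/10]$, or the first carrier if there is none. The following hold for every input $(i,b)$.

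\begin{enumerate}[label=(P\arabic*)]
\item The cells which are used, the success of the stage, $e$, $i'$ and the ratio $\Lambda(2\theta)/\Lambda(\theta)$ are determined by the contents of the cells, by rules which do not involve $b$.
\item The stage fails with probability $O(\theta)$, and each value of $e$ has probability $1/2+O(\theta)$.
\item With probability $1-O(\theta)$, the stage succeeds and $i'=i_k$.
\item With probability $1/2+O(\theta)$, we have $\Phi_k(i,0)=\Phi_k(i,1)\ne\dagger$.
\item The ratio $\Lambda(2\theta)/\Lambda(\theta)$ has mean $1$ and second moment $1+O(\theta)$. The energy of the stage is $O(k\theta)$.
\end{enumerate}

Property (P1) holds by construction, since the ratio is the product of the factors $1/q$.

For (P2), the contents of the copying pairs are distributed as an i.i.d.\ sequence with density $q$, observed until we stop. The slot has a Poisson marginal, so the $\lambda_l$ are centered by \eqref{eq:lag}. Also $|\lambda_l|\le C\delta|\chi(\xi_l)|$, so their variance is $O(\delta^2\theta^2)$. By Kolmogorov's inequality, one of their partial sums exceeds $\ell/4$ in modulus with probability
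\[
O\bigl(\theta^{-7}\theta^{26}/\theta^{18}\bigr)=O(\theta).
\]
Some pair has $a\ne0$ and a non-empty box with probability $O(\theta^{-7}\theta^6\theta^2)=O(\theta)$. The additional cell, or one of the amplifying boxes, is non-empty with probability $O(\theta^2)$. The events that $a=0$ for all copying pairs, and that all amplifying slots are empty, each have probability at most $e^{-1/(10\theta)}$. Finally, the two non-zero values of $a$ have odds $\gamma=1+O(\theta^2)$.

For (P3), there is nothing more to prove if $b'=1$, since the slots are then crossed at unit speed. Suppose that $b'=0$ and that the boxes are empty. A slot is empty exactly when its reader has no atom of $N$ during
\[
\bigl(t_*,\ t_*+\delta/10-\theta^9\log q(\emptyset,\emptyset)\bigr].
\]
Here $\log q(\emptyset,\emptyset)=O(\theta^6)$. The correction to the interval affects one of the $\theta^{-4}$ readers with probability $O(\theta^2)$.

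For (P4), compare the two runs on the same $N$. When $b=0$, apart from failures, $e$ is read from the atoms of $N$ on $i$ during the intervals $(t_l-\ell/2,t_l-\ell/2+\delta]$. When $b=1$, it is read from the atoms on $G$ and from the atoms on $i$ during the intervals $(t_l,t_l+\ell)$. These two regions are disjoint. By (P2), the two values of $e$ therefore differ with probability $1/2+O(\theta)$. We conclude by \eqref{eq:flip} and (P3).

For (P5), every density used satisfies $q\ge1/3$ and $|\log q|=O(k)$. Hence
\[
\E_0[1/q]\le1+2\,\E_0|q-1|,\qquad\E_0[q\log q]\le O(k)\,\E_0|q-1| .
\]
Under the density $q$, the factor $1/q$ has mean $1$ and second moment $\E_0[1/q]$. The sum of $\E_0|q-1|$ over all pairs and the additional cell is
\[
O\bigl(\theta^{-7}\theta^8+\theta^2+\theta^{-4}\theta^6\bigr)=O(\theta).
\]
Successive conditioning and Lemma~\ref{lem:energy} give (P5).

\medskip
\noindent\emph{Step 4: the time change.} There is no first stage, so we couple from the past, as in \cite{PW}. By (P3) and the Borel--Cantelli lemma, a.s.\ $\Phi_n$ maps $\{i_{n+1}\}\times\{0,1\}$ into $\{i_n\}\times\{0,1\}$ for all large $n$. By (P4), it maps this set to a single point for infinitely many $n$, since these events are independent for even $n$. Consequently, the sequence
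\[
\Phi_k\circ\dots\circ\Phi_n(i_{n+1},0),\qquad n\ge k,
\]
is a.s.\ eventually constant. Let $z_k$ be its limit, and $z_k=\dagger$ if there is no limit. It depends only on the atoms up to time $2^{1-k}$ whose marks are owned by stages $n\ge k$. Almost surely, $z_k=\Phi_k(z_{k+1})$ for all $k$, and $z_k\ne\dagger$ for large $k$. We choose $k_0$ so that $\pi(z_{k_0}=\dagger)\le1/10$.

Define $\dot y$ on $(2^{-k},2^{1-k}]$ by running stage $k$ with input $z_{k+1}$, and put $\dot y=1$ after time $2^{1-k_0}$. This function is positive and predictable. The marks owned by a stage are untouched before it, so the lags are a.s.\ those assumed in Step 2.

By (P5), $J(y)<\infty$. The variables $\Lambda/\Lambda(2^{-n})$ have mean one, are bounded in $L^2$, and converge to $\Lambda$. Thus $y$ is regular.

For all large $n$, the carrier in $z_{n+1}$ is the first one of stage $n+1$ whose amplifying slot contains an atom of $Y$. Starting from this carrier, (P1) computes $\Lambda/\Lambda(2^{-n})$ from $Y$. Letting $n\to\infty$, we see that $\Lambda$ is a.s.\ a function of $Y$. Lemma~\ref{lem:ineq} yields $H(\Ym^\#\pi\,|\,\pi)=J(y)$.

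\medskip
\noindent\emph{Step 5: the bit is hidden.} Let $b_k$ be the bit in $z_k$, when $z_k\ne\dagger$. On $\{z_{n+1}\ne\dagger\}$, let $X_n$ consist of the restriction of $Y$ to the marks owned by stages $k_0,\dots,n$, together with the contents of all the copying slots of stage $n$.

Given $z_{n+1}=(i,b)$, the variable $X_n$ has the same law as for the time change which runs only stages $n,\dots,k_0$, with this deterministic input. The initial lag of $i$ merely translates its slots. Apply Theorem~\ref{thm:qi}(a) to that time change. It shows that the density of $X_n$ with respect to the Poisson law is the product of the densities $q$ which are used. By (P1), this product is a function of $X_n$ which does not depend on $(i,b)$. Hence $X_n$ and $b_{n+1}$ are independent given $z_{n+1}\ne\dagger$.

By (P2), each value of $b_{n+1}$ has probability $1/2+O(2^{-n})$. On $\{z_{k_0}\ne\dagger\}$, the difference $b_{k_0}-b_{n+1}$ is a function of $X_n$, by \eqref{eq:flip} and (P1). Therefore every measurable $F$ satisfies
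\[
\pi\bigl(z_{k_0}\ne\dagger,\ F(X_n)=b_{k_0}\bigr)\le1/2+O(2^{-n}).
\]
We may assume that every mark is owned by some stage. If $\Ym$ were left invertible, $b_{k_0}$ would be a function of $Y$ on $\{z_{k_0}\ne\dagger\}$. By martingale convergence, the left-hand side could then be made larger than $9/10-o(1)$. This is a contradiction.
\end{proof}

\begin{remark}
Apart from the localization by $\sigma_n$, the proof of (i)$\Longrightarrow$(ii) in Theorem~\ref{thm:local} uses only stopping times with at most two values. We do not know whether deterministic times would suffice.
\end{remark}

\section{Attainment in the variational representation}\label{sec:var}

In this section there is a single mark. Variational formulas for Poisson functionals were obtained on enlarged spaces in \cite{Zha,BDM}; see also \cite{KlL}. The version with time changes is \cite[Theorem 4.2]{CD}, where a supremum is approached by approximation under the assumption $\E_\pi[|f|(1+e^f)]<\infty$. Theorem~\ref{thm:finite}, combined with Rosenblatt's transformation \cite{Ros}, gives a maximizer.

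\begin{theorem}
Every probability measure $\nu$ equivalent to $\pi$ is of the form $\Ym^\#\pi$ for a time change $y$ with $J(y)=H(\nu\,|\,\pi)$. Consequently, for every measurable $f:\NN\to\mathbf R$ such that $\E_\pi[|f|e^f]<\infty$,
\[
\log\E_\pi e^f=\max_{y:\ J(y)<\infty}\bigl(\E_\pi f(Y)-J(y)\bigr).
\]
\end{theorem}

\begin{proof}
Under $\nu$, the $k$-th gap between atoms has a conditional density $q_k$ given the previous gaps. We may choose it measurable, positive and finite. Its hazard rate $w_k(s)=q_k(s)/\int_s^\infty q_k$ is positive, and $W_k(s)=\int_0^sw_k$ is a bijection of the half-line.

Let $T_k$ be the atoms of $N$, with $T_0=0$. Define recursively
\[
y(r)=y(T_{k-1})+W_k^{-1}(r-T_{k-1}),\qquad T_{k-1}<r\le T_k,
\]
where $W_k$ is evaluated at the previous gaps $y(T_l)-y(T_{l-1})$, $l<k$. The speed $1/w_k(y(r)-y(T_{k-1}))$ is positive and predictable. The gaps of $N$ are independent standard exponential variables, so the gaps of $Y$ have the conditional densities $q_k$. Thus $y$ is a time change and $\Ym^\#\pi=\nu$. By Theorem~\ref{thm:finite}, $J(y)=H(\nu\,|\,\pi)$.

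If $J(y)<\infty$, the entropy inequality gives $\E_\pi f(Y)-J(y)\le\log\E_\pi e^f$. Equality holds when $\Ym^\#\pi=e^f\pi/\E_\pi e^f$. This measure is equivalent to $\pi$ and has finite entropy, so the first part applies to it.
\end{proof}

\section{Strong g-Hawkes processes}\label{sec:hawkes}

We return to a general mark space and fix a regular time change $y$. The marked form of the g-Hawkes equation of \cite{CD} is $\Ym(Z)=N$, where $N$ is a Poisson measure. For countably many marks, it reads
\[
Z_x(t)=N_x\bigl(y(Z,t,x)\bigr),\qquad x\in E,\ t\ge0 .
\]
Theorem~\ref{thm:qi} provides a weak solution with law $\pi_y$. We call a solution with this law \emph{strong} if it is a measurable function of its driving Poisson measure.

\begin{corollary}
If $\rho$ is finite, a strong solution always exists. If $\rho$ is infinite, it may fail to exist, even for speeds uniformly close to $1$. For every $\rho$, if $j(\infty)<\infty$ a.s., a strong solution exists if and only if $H(\Ym_\sigma^\#\pi\,|\,\pi)=J(y_\sigma)$ for all stopping times $\sigma$.
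\end{corollary}

\begin{proof}
A strong solution is a measurable map $\mathbb Z$ with $\Ym\circ\mathbb Z=\Id$ a.s.\ and $\mathbb Z^\#\pi=\pi_y$. For such a map, $\mathbb Z\circ\Ym\circ\mathbb Z=\mathbb Z$ a.s. Hence $\mathbb Z\circ\Ym=\Id$ holds $\pi_y$-a.s., and so $\pi$-a.s. Conversely, a left inverse of $\Ym$ has both properties, because $\Ym^\#\pi_y=\pi$. Strong existence is thus equivalent to left invertibility, and Theorems~\ref{thm:finite}, \ref{thm:tsi} and~\ref{thm:local} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} A.~Budhiraja, P.~Dupuis and V.~Maroulas, \emph{Variational representations for continuous time processes}, Ann. Inst. Henri Poincaré Probab. Stat. \textbf{47} (2011), 725--747.

\bibitem{CD} L.~Coutin and L.~Decreusefond, \emph{Invertibility of functionals of the Poisson process and applications}, arXiv:2307.02887.

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An introduction to the theory of point processes, Vol.~I}, 2nd ed., Springer, 2003.

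\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KlL} B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

\bibitem{KL} S.~Kullback and R.~A.~Leibler, \emph{On information and sufficiency}, Ann. Math. Statist. \textbf{22} (1951), 79--86.

\bibitem{Las} R.~Lassalle, \emph{Invertibility of adapted perturbations of the identity on abstract Wiener space}, J. Funct. Anal. \textbf{262} (2012), 2734--2776.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{Mey} P.-A.~Meyer, \emph{Démonstration simplifiée d'un théorème de Knight}, Séminaire de Probabilités V, Lecture Notes in Math. 191, Springer, 1971, 191--195.

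\bibitem{PW} J.~G.~Propp and D.~B.~Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

\bibitem{Ros} M.~Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

\bibitem{Tsi} B.~S.~Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\bibitem{Ust09} A.~S.~Üstünel, \emph{Entropy, invertibility and variational calculus of adapted shifts on Wiener space}, J. Funct. Anal. \textbf{257} (2009), 3655--3689.

\bibitem{Ust10} A.~S.~Üstünel, \emph{Persistence of invertibility in the Wiener space}, arXiv:1005.5128.

\bibitem{YY} K.~Yano and M.~Yor, \emph{Around Tsirelson's equation, or: The evolution process may not explain everything}, Probab. Surv. \textbf{12} (2015), 1--12.

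\bibitem{Zha} X.~Zhang, \emph{Clark--Ocone formula and variational representation for Poisson functionals}, Ann. Probab. \textbf{37} (2009), 506--529.

\end{thebibliography}
\end{document}
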